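\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Limit systems]{Limit systems and the essential spectrum of an arbitrary canonical system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the essential spectrum of an arbitrary canonical system $Ju'=-zHu$. It is the union of the spectra
of the whole line systems obtained by shifting $H$ to infinity while renormalizing by matrices from $\SL$.
This extends the description of essential spectra by right limits to Jacobi, Sturm-Liouville, and Dirac operators
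with no bounds on their coefficients. We deduce that, up to signs, the essential spectrum depends only on the
asymptotics of $\det\int_a^b H$. The same determinant bounds the size of the absolutely continuous spectrum
and gives a Rakhmanov theorem for canonical systems.
\end{abstract}
\maketitle

\section{Introduction}
The equations considered in this paper are the \textit{canonical systems}
\begin{equation}
\label{can}
Ju'(x) = -zH(x)u(x) , \quad J=\begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix} ,
\end{equation}
on $x\ge 0$. Here $H=(h_{jk})$ is measurable, $H(x)\in\R^{2\times 2}$, $H(x)\ge 0$, and $\tr H(x)=1$.
Jacobi, Sturm-Liouville, and Dirac equations and Krein strings can all be put in this form, so a theorem
about all $H$ applies to them however wild their coefficients may be.

With a boundary condition at $x=0$, say $u_2(0)=0$, equation \eqref{can} defines a self-adjoint relation in the space
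$L^2_H(0,\infty)$, whose norm is given by $\|f\|^2=\int f^*Hf\,dx$; see \cite{Rembook} for background.
We write $\sigma_{ess}(H)$ for the essential spectrum of its operator part. The problem is to read off this set from $H$.

For a bounded interval $I$, let
\[
\Omega(I)=\int_I H(x)\, dx, \qquad D(I)=\det\Omega(I) ;
\]
we write $\Omega_K$, $D_K$ if another coefficient function $K$ is meant. An interval is \textit{singular} if $H$ equals a fixed
rank one projection almost everywhere on it. For bounded $I$, this is the same as $D(I)=0$.
A system that ends with a singular half line is really a problem on a bounded interval
\cite[Theorem 3.18]{Rembook} and has no essential spectrum. We exclude such half line systems throughout
and make no other assumption.

For general $H$, what is known concerns the number $M(H)=\min\{|t|:t\in\sigma_{ess}(H)\}$. If $M(H)>0$, then $h_{11}\in L^1$
after a rotation. With this normalization, put
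\begin{equation}
\label{alpha}
\alpha=\limsup_{x\to\infty} x\int_x^{\infty}h_{11}(s)\, ds .
\end{equation}
Romanov and Woracek \cite{RW} proved that $\sigma_{ess}(H)=\emptyset$ precisely when $\alpha=0$.
Remling and Scarbrough \cite{RS} used oscillation theory to show that $M(H)$ always lies between two absolute
multiples of $\alpha^{-1/2}$. We would like to have the whole set $\sigma_{ess}(H)$, and to have it exactly.

For operators with bounded coefficients, there is a well known answer of this kind: the essential spectrum is the union of the spectra of the
\textit{right limits}, that is, of the limit points of the shifted operators. See Last and Simon \cite{LS},
and \cite{CL,GI,LiS,RRS} for other approaches. These theorems need uniform control of the operator in the given
variable. For Jacobi matrices, for example, the off-diagonal entries are assumed bounded in \cite{LS},
and the unbounded case has been studied class by class, under regularity assumptions; see \cite{ST} and the references there.
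For canonical systems, the literal analog is false. If $h_{11}\in L^1$, then the shifts $H(x+\cdot)$ converge to the constant
matrix $\diag(0,1)$, whatever $\sigma_{ess}(H)$ is.

We repair this by changing the basis of $\R^2$ as we shift. Given $x>0$ and $A\in\SL$, form
\[
s\mapsto A^*H(x+s)A , \qquad s>-x ,
\]
and restore the condition on the trace by the change of variable that fixes $s=0$. Call the result $H_{x,A}$.
As $x\to\infty$, its left endpoint tends to $-\infty$, uniformly in $A$. We write $H_n\to K$ if $\int_IH_n\to\int_IK$ for all bounded
intervals $I$. This is weak $*$ convergence, so there are always convergent subsequences.
A whole line system $K$ will be called \textit{trivial} if $\R$ is a single singular interval. Our \textit{limit systems} are the elements of
\[
\omega(H)=\{ K \textrm{ non-trivial}: H_{x_n,A_n}\to K \textrm{ for some } x_n\to\infty,\ A_n\in\SL \} .
\]
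We denote the spectrum of the whole line problem by $\sigma(K)$.
\begin{Theorem}
\label{T1.1}
For every canonical system $H$,
\[
\sigma_{ess}(H)=\bigcup_{K\in\omega(H)}\sigma(K) .
\]
\end{Theorem}
No closure is needed on the right-hand side. A limit system may begin or end with a singular half line,
which then acts as a boundary condition; this is how the theorem accounts for operators that asymptotically
decouple. Also, a limit system need not be of the same classical type as $H$. In fact, every non-trivial $K$ is a limit system of
some Jacobi matrix, because Jacobi matrices correspond to step functions with rank one projections as values,
and these are dense. So canonical systems come up here even if one only cares about Jacobi matrices.

In applications, one does not have to try all sequences $A_n$. Call a function $A(x)\in\SL$ a \textit{frame} if no limit point of
$H_{x,A(x)}$, as $x\to\infty$, is trivial. There is always an explicit frame: define $x_+>x$ by $D(x,x_+)=1$ and take
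\begin{equation}
\label{frame}
A(x)=\Omega(x,x_+)^{-1/2} .
\end{equation}
Indeed, then $\int_0^2H_{x,A(x)}=\one$, the identity matrix. Next, we call a solution $u\not\equiv0$ of $Ju'=-tKu$ on $\R$ \textit{bounded} if
\[
\sup\left\{ \int_I u^*Ku\, dx : I \textrm{ a bounded interval},\ D_K(I)\le 1\right\} <\infty .
\]
\begin{Theorem}
\label{T1.2}
Let $A(x)$ be a frame and $t\in\R$. The following are equivalent:

(a) $t\in\sigma_{ess}(H)$;

(b) $t\in\sigma(K)$ for some limit point $K$ of $H_{x,A(x)}$;

(c) some limit point of $H_{x,A(x)}$ has a bounded solution at $t$.
\end{Theorem}
For a Schr{\"o}dinger operator with bounded potential, the inverse of the zero energy transfer matrix is a frame,
and we are back at the usual right limits. In general, it is $D$ that tells us what an interval of unit length should be.
This use of $D$ is taken from the estimates of Weyl functions and eigenvalue densities
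by Reiffenstein \cite{Rei} and Langer, Reiffenstein, and Woracek \cite{LRW}.
Condition (c) is modeled on Favard's condition from the theory of limit operators \cite{CL}.
Shifts combined with an action of $\SL$ have been used before in the study of reflectionless systems
\cite{BLY}, \cite[Chapter 7]{Rembook}.

Our first consequence is a comparison theorem. The comparisons in \cite{RW,RS} preserve $M(H)$ up to a constant factor.
We look instead for conditions that preserve the essential spectrum exactly.
The second system $\widetilde H$ need not be trace normed here, so we are free to choose how its variable is matched with that of $H$.
\begin{Theorem}
\label{T1.3}
Let $H$, $\widetilde H$ be canonical systems on $(0,\infty)$.

(a) Suppose that for every $\epsilon>0$, there is an $a>0$ such that
\[
(1-\epsilon)\Omega(I)\le\widetilde\Omega(I)\le(1+\epsilon)\Omega(I)
\]
for all bounded intervals $I\subseteq(a,\infty)$ with $D(I)\ge1$. Then $\sigma_{ess}(\widetilde H)=\sigma_{ess}(H)$.

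(b) Suppose that
\[
\lim_{a\to\infty}\,\sup_{b>a}\left| \frac{1}{1+D(a,b)}-\frac{1}{1+\widetilde D(a,b)}\right| =0 .
\]
Then $\{|t|:t\in\sigma_{ess}(\widetilde H)\}=\{|t|:t\in\sigma_{ess}(H)\}$. In particular, $M(\widetilde H)=M(H)$.
\end{Theorem}
The absolute values in (b) cannot be removed, since changing the sign of $h_{12}$ preserves $D$ and reflects the spectrum.

Limit systems also see the absolutely continuous spectrum. Let $\Sigma_{ac}$ be the set where the density
of the spectral measure of $H$ is positive.
\begin{Theorem}
\label{T1.4}
Every $K\in\omega(H)$ is reflectionless on $\Sigma_{ac}$, that is, its half line $m$ functions satisfy
$m_+(t)=-\overline{m_-(t)}$ for almost every $t\in\Sigma_{ac}$.
\end{Theorem}
This is a version of Remling's theorem \cite{Rem}. For canonical systems, it is known for ordinary shifts \cite{Ach,Rembook}
and for shifts in the Arov gauge \cite{BLY}. We need it for arbitrary $A_n$ and include a short proof,
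whose basic idea is that of Breimesser and Pearson \cite{BP}.

Since we can always keep the limits non-trivial, these theorems lead to explicit conditions on $H$.
Fix $r>0$. For large $x$, define $x_-<x<x_+$ by $D(x_-,x)=D(x,x_+)=r^2$, and put
\[
\Delta_r(x)=\frac{D(x_-,x_+)}{r^2} .
\]
We always have $\Delta_r\ge4$.
\begin{Theorem}
\label{T1.5}
(a) For each $r>0$, the spectrum is purely discrete if and only if $\Delta_r(x)\to\infty$ as $x\to\infty$.

(b) For each $r>0$,
\[
\frac{1}{\pi}\int_{\Sigma_{ac}}\frac{r\, dt}{1+r^2t^2}\le 12\Bigl(\limsup_{x\to\infty}\Delta_r(x)\Bigr)^{-1/2} .
\]
In particular, there is no absolutely continuous spectrum if $\limsup\Delta_r(x)=\infty$.

(c) If $\Sigma_{ac}=\R$, up to a null set, then $\Delta_r(x)\to4$ for all $r>0$.

(d) If $\Delta_r(x)\to4$ for all $r>0$, then $\sigma_{ess}(H)=\R$.
\end{Theorem}
Part (a) is another form of the criterion of \cite{RW}, one that needs no normalization.
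Part (b) is the general counterpart of the theorems of Dombrowski \cite{Dom} and Simon and Spencer \cite{SS}
on the absence of absolutely continuous spectrum. Part (c) corresponds to Rakhmanov's theorem \cite{Rak}; see \cite{Den} for Krein systems.
It should be compared with the Szeg{\H o} theorem of Bessonov and Denisov \cite{BD}, where a quantity
similar to $\Delta_1-4$ is required to be summable. There the intervals are measured by $\int\sqrt{\det H}$.
That would not work in (c), since $\det H$ may vanish identically, as it does for the Hermite polynomials.

The plan is as follows. Section 2 collects some basic facts and two local estimates. Theorems \ref{T1.1} and \ref{T1.2}
are proved in Section 3, Theorem \ref{T1.3} in Section 4, and Theorems \ref{T1.4} and \ref{T1.5} in Section 5.
Section 6 contains examples. We compute $\sigma_{ess}(H)$ in the setting of \cite{RS} when the averages of $H$ have limits,
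and we identify the essential spectra of a large class of unbounded Jacobi matrices with those of Dirac operators.

\section{Local estimates}
We begin with the standard facts that we use; see \cite[Chapters 2, 3]{Rembook} or \cite[Chapter 7]{BHS}.
A trace normed system is in the limit point case at an infinite endpoint. So for a non-trivial whole line system $K$, the relation
\[
\mathcal S_K=\{(f,g)\in L^2_K\oplus L^2_K: Jf'=-Kg\}
\]
is self-adjoint. Here and below, $f$ is represented by a locally absolutely continuous function.
Its operator part acts in the closure of the domain of $\mathcal S_K$, and $\sigma(K)$ is the spectrum of that operator.
If $t\in\R\setminus\sigma(K)$, then there is a $C$ such that for every $g\in L^2_K$, the equation
\begin{equation}
\label{inh}
Jf'=-K(tf+g)
\end{equation}
has a solution with $\|f\|\le C\|g\|$. The same holds on a half line, for any boundary condition.

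We also admit coefficient functions that are only locally integrable and non-zero almost everywhere, with a trace that is
not integrable near the singular endpoints. The new variable $\int\tr H$ makes them trace normed and changes neither
the matrices $\Omega$, nor the norms, nor the spectrum.
If $\int_IH_n\to\int_IK$ for all compact subintervals $I$ of the domain of $K$, then the trace normed versions,
based at a common point $s_0$, converge too. Indeed, their primitives are uniformly Lipschitz and take the value
$X_n(s)=\int_{s_0}^sH_n$ at the point $\tr X_n(s)$.

Let $A$ be a real matrix with $\det A=\pm1$. Since $A^*JA=(\det A)J$, the isometry $f\mapsto A^{-1}f$ from $L^2_K$ to $L^2_{A^*KA}$ shows that
\begin{equation}
\label{gauge}
\sigma(A^*KA)=(\det A)\,\sigma(K) .
\end{equation}
If $A\in\SL$, this substitution preserves equation \eqref{inh}, the function $D$, and the form $v^*Jw$.

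Two elementary properties of $D$ will be used constantly. First, since $\tr X\ge2\sqrt{\det X}$ for $X\ge 0$, a trace normed system satisfies
\begin{equation}
\label{length}
|I|\ge 2\sqrt{D(I)} .
\end{equation}
Second, if $D(I_0)>0$ and $I\supseteq I_0$, then the smaller eigenvalue of $\Omega(I)$ is bounded below and the larger one is at least $|I|/2$.
So $D(a,b)\to\infty$ as $b\to\infty$ unless $(a,\infty)$ is singular, and similarly on the left. Once it is positive, $D$ increases strictly with the interval.
This shows that the points $x_{\pm}$ are well defined and that the left endpoint of $H_{x,A}$ is at most $-2\sqrt{D(0,x)}\to-\infty$.

Now let $H_n=H_{x_n,A_n}$, $x_n\to\infty$. The interval of the original system that corresponds to $(-L,L)$ contains $x_n$ and has $D\le L^2$,
so both of its endpoints tend to infinity. In particular, $\omega(H)$ is invariant under shifts.

Write $\|f\|_I^2=\int_If^*Hf\,dx$, and $|v|_I^2=v^*\Omega(I)v$ for $v\in\C^2$.
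\begin{Lemma}
\label{L2.1}
Let $D(I)=r^2>0$. Then $|v^*Jw|\le r^{-1}|v|_I|w|_I$. If $Jf'=-Hg$ on $I$, then
\[
|f(x)|_I\le\|f\|_I+\sqrt2\, r\|g\|_I \qquad (x\in\overline I) .
\]
\end{Lemma}
\begin{proof}
Both claims are invariant under $\SL$, so we may assume that $\Omega(I)=r\one$. Then $|v|_I=\sqrt r\,|v|$, which gives the first one.
For $x,y\in\overline I$ and a unit vector $v$, the Cauchy-Schwarz inequality shows that $|v^*\int_x^yHg|\le\sqrt r\,\|g\|_I$.
Thus $|f(y)-f(x)|\le\sqrt r\,\|g\|_I$. Since $\int_I\tr H=2r$, the function $f$ differs from the constant $f(x)$ by at most
$\sqrt2\,r\|g\|_I$ in the norm $\|\cdot\|_I$, and the norm of this constant is $|f(x)|_I$.
\end{proof}
In particular, a non-zero solution of \eqref{can} has positive norm on every interval with $D>0$.
\begin{Lemma}
\label{L2.2}
Let $H_n\to K$ be trace normed, with $K$ non-trivial. Suppose that $Jf'_n=-H_n(tf_n+g_n)$, that $g$ is continuous, and that
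\[
\limsup_{n\to\infty}\|f_n\|_{H_n,I}<\infty,\qquad \|g_n-g\|_{H_n,I}\to0
\]
for all bounded intervals $I$. Then a subsequence of $f_n$ converges locally uniformly to a solution $f$ of \eqref{inh}, and
$\|f_n\|_{H_n,I}\to\|f\|_{K,I}$ along this subsequence.
\end{Lemma}
\begin{proof}
For large $I$, the matrices $\int_IH_n$ converge to a positive definite limit. By Lemma \ref{L2.1}, the $f_n$ are uniformly bounded on $I$.
Since $0\le H_n\le\one$,
\begin{equation}
\label{holder}
|f_n(y)-f_n(x)|\le|y-x|^{1/2}\,\|tf_n+g_n\|_{H_n,I}\qquad (x,y\in I) .
\end{equation}
The Arzel{\`a}-Ascoli theorem gives a locally uniform limit $f$. In the integrals $\int_x^yH_n(tf_n+g_n)$ and $\int_If_n^*H_nf_n$,
we may now replace $f_n,g_n$ by $f,g$, with errors $o(1)$, and then use the weak $*$ convergence of $H_n$.
\end{proof}

\section{The essential spectrum}
\begin{proof}[Proof of Theorem \ref{T1.1}]
We prove three statements, which together give the theorem.

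\textit{Step 1: if a non-trivial $K$ has a bounded solution $u$ at $t$, then $t\in\sigma(K)$.}
Suppose that $t\notin\sigma(K)$. Fix a bounded $I$ with $D_K(I)>0$, and let $f\in L^2_K$ solve \eqref{inh} with $g=\chi_Iu$.
Then $(u^*Jf)'=-u^*Kg$. So $u^*Jf$ is constant on each side of $I$, and the two constants differ by $\|u\|_I^2>0$.
We obtain a contradiction by showing that both are zero. It suffices to discuss the right side.

If $K$ does not end with a singular half line, then there are infinitely many disjoint intervals $I_k$ to the right of $I$ with $D_K(I_k)=1$.
On $I_k$, Lemma \ref{L2.1} gives
\[
|u^*Jf|\le(1+\sqrt2\,|t|)^2\,\|u\|_{I_k}\|f\|_{I_k} .
\]
This tends to zero because $u$ is bounded and $f\in L^2_K$.

If instead $K=vv^*$ on a half line $(c,\infty)$ to the right of $I$, then $v^*u$ and $v^*f$ are constant there, since $v^*Jv=0$.
Both are square integrable; for $u$, this holds because $D_K=0$ on all subintervals of $(c,\infty)$.
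So $u$ and $f$ are multiples of the real vector $Jv$, and again $u^*Jf=0$.

\textit{Step 2: if $K\in\omega(H)$, then $\sigma(K)\subseteq\sigma_{ess}(H)$.}
Let $t\in\R\setminus\sigma_{ess}(H)$. The essential spectrum does not depend on the boundary condition, and $t$ is an eigenvalue for at most one of them.
So we can choose a boundary condition for which $t$ is not in the spectrum. Thus there is a $C$ such that for every $g\in L^2_H$, the equation
$Jf'=-H(tf+g)$ has a solution with $\|f\|\le C\|g\|$. This statement no longer mentions the boundary condition,
and it holds for all $H_{x,A}$, with the same $C$.

Let $H_n=H_{x_n,A_n}\to K$, and let $g$ be continuous with compact support. We obtain solutions $f_n$ of $Jf_n'=-H_n(tf_n+g)$ with
\[
\|f_n\|_{H_n}\le C\|g\|_{H_n}\to C\|g\|_K .
\]
Lemma \ref{L2.2} produces an $f$ with $(f,tf+g)\in\mathcal S_K$ and $\|f\|_K\le C\|g\|_K$.
For any $(p,q)\in\mathcal S_K$, the symmetry of this relation now shows that
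\[
|\langle p,g\rangle|=|\langle q-tp,f\rangle|\le C\|q-tp\|\,\|g\| .
\]
Our functions $g$ are dense in $L^2_K$, so $\|p\|\le C\|q-tp\|$. Hence $t\notin\sigma(K)$.

\textit{Step 3: if $t\in\sigma_{ess}(H)$, then some $K\in\omega(H)$ has a bounded solution at $t$.}
Suppose that there is no such $K$. Divide $(0,\infty)$ into consecutive intervals $I_0,I_1,\ldots$ with $D(I_k)=1$, which we call cells,
and abbreviate $\|f\|_k=\|f\|_{I_k}$. We claim that there is an integer $N\ge 1$ such that
\begin{equation}
\label{3.1}
\|f\|_k\le\frac12\max_{|j-k|\le N}\|f\|_j+N\max_{|j-k|\le N}\|g\|_j
\end{equation}
whenever $k\ge N$ and $Jf'=-H(tf+g)$.

If not, then for each $n$ there are $k_n\ge n$ and such a pair $f_n,g_n$ with
\begin{equation}
\label{3.2}
\|f_n\|_{k_n}=1,\qquad \|f_n\|_j\le2,\quad\|g_n\|_j\le\frac1n\qquad(|j-k_n|\le n) .
\end{equation}
Let $x_n$ be the left endpoint of $I_{k_n}$, put $A_n=\Omega(I_{k_n})^{-1/2}$, and transfer the functions and the cells to $H_n=H_{x_n,A_n}$.
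The cell $I_{k_n}$ becomes $(0,2)$, and $\int_0^2H_n=\one$. Along a subsequence, we thus have $H_n\to K\in\omega(H)$.

We have no upper bound on the new lengths of the other cells, but we do not need one. By \eqref{length}, they are all at least $2$.
So a fixed bounded interval meets only cells for which $|j-k_n|$ is bounded, and \eqref{3.2} lets us apply Lemma \ref{L2.2} with $g=0$.
We obtain a solution of $Ju'=-tKu$ with $\|u\|_{(0,2)}=1$. If $D_K(I)\le1$, then $D_{H_n}(I)<2$ for large $n$.
Since $\det(X+Y)\ge\det X+\det Y$ for $X,Y\ge0$, the interval $I$ then contains at most one cell and meets at most three.
Thus $\|u\|_I^2\le12$. So $u$ is bounded, contrary to our assumption, and \eqref{3.1} is proved.

Now let $f,g\in L^2_H$, $Jf'=-H(tf+g)$. Let $\gamma_k$ be the last term of \eqref{3.1} if $k\ge N$, and $\gamma_k=\|f\|_k$ if $k<N$. Then
$\|f\|_k\le\frac12\max_{|j-k|\le N}\|f\|_j+\gamma_k$ for all $k\ge0$. Since the $\|f\|_k$ are bounded, iteration gives
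\[
\|f\|_k\le\sum_{m=0}^{\infty}2^{-m}\max_{|j-k|\le mN}\gamma_j .
\]
As a sequence in $k$, the $m$th maximum has $\ell^2$ norm at most $(2mN+1)^{1/2}\|\gamma\|_{\ell^2}$. Therefore
\begin{equation}
\label{3.3}
\|f\|\le C\left(\|g\|+\|f\|_{(0,b)}\right) ,
\end{equation}
where $b$ is the left endpoint of $I_N$ and $C$ depends only on $N$.

Since $t\in\sigma_{ess}(H)$, there is an orthonormal sequence $f_n$ with $Jf_n'=-H(tf_n+g_n)$ and $\|g_n\|\to0$.
By Lemma \ref{L2.1} and \eqref{holder}, a subsequence converges uniformly on $[0,b]$. By \eqref{3.3}, it is then a Cauchy sequence in $L^2_H$,
which is impossible.
\end{proof}

Let us say that $K$ is \textit{two-sided} at $c$ if neither $(-\infty,c)$ nor $(c,\infty)$ is singular.
A non-trivial $K$ that is two-sided at no point consists of two singular half lines with different projections.
As we saw in Step 1, a bounded solution would have to lie in both kernels at the point where they meet, so there is none.
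Since $\omega(H)$ is shift invariant, we may thus assume that \textit{the system $K$ from Step 3 is two-sided at $0$}.

\begin{proof}[Proof of Theorem \ref{T1.2}]
Steps 1 and 2 show that (c) implies (b) and that (b) implies (a). Assume (a), and take a
$K=\lim H_n$, $H_n=H_{x_n,A_n}$, that has a bounded solution at $t$ and is two-sided at $0$.
We pass to a subsequence on which $H_{x_n,A(x_n)}\to K'$. Since $A(x)$ is a frame, $D_{K'}(-L,L)>0$ for some $L$.
Let $U_n\ni x_n$ be the interval of the original system that corresponds to $(-L,L)$ for $H_{x_n,A(x_n)}$, and put
\[
X_n=A_n^*\Omega(U_n)A_n,\qquad B_n=A_n^{-1}A(x_n) .
\]
Then $B_n^*X_nB_n\to\Omega_{K'}(-L,L)$, so $\det X_n$ has a positive limit.

Now $X_n$ is the integral of $H_n$ over an interval that contains $0$. These intervals stay bounded, because $D_K(0,y)$ and $D_K(-y,0)$ both tend to
infinity with $y$. Hence $X_n$ and $X_n^{-1}$ are bounded, and then so is $B_n$. If $B\in\SL$ is a limit point of $B_n$, then $K'$ is the trace normed version of
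$B^*KB$. So $K'$ also has a bounded solution at $t$.
\end{proof}

\section{Comparison results}
\begin{proof}[Proof of Theorem \ref{T1.3}]
Let $H_n=H_{x_n,A_n}\to K\in\omega(H)$. Given $\widetilde A_n\in\SL$, we denote by $\widetilde H_n$ the system
$\widetilde A_n^*\widetilde H(x_n+\cdot)\widetilde A_n$, rewritten in the variable of $H_n$. Recall that a fixed bounded interval in this variable corresponds
to intervals of the original systems that move to infinity.

(a) Take $\widetilde A_n=A_n$. The hypothesis shows that
\begin{equation}
\label{4.1}
\int_I\widetilde H_n\to\int_IK
\end{equation}
if $D_K(I)>1$. For every $y$, with at most one exception, one of the half lines $(-\infty,y)$, $(y,\infty)$ is not singular for $K$.
So for large $L$, \eqref{4.1} holds for $(-L,L)$ and for one of $(-L,y)$, $(y,L)$, hence for both. By taking differences, we obtain \eqref{4.1} for all $I$
whose endpoints are not exceptional, and by monotonicity for all $I$. Thus $\omega(H)\subseteq\omega(\widetilde H)$.

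If $I$ is far out and $D(I)<1$, then we can extend $I$ to the right until $D=1$, and we see that $\widetilde D(I)\le(1+\epsilon)^2<2$.
So the hypothesis also holds with the two systems interchanged, for intervals with $\widetilde D(I)\ge2$.
The value of this threshold played no role above. Therefore $\omega(H)=\omega(\widetilde H)$, and Theorem \ref{T1.1} applies.

(b) Now the hypothesis gives
\begin{equation}
\label{4.2}
\det\int_I\widetilde H_n\to D_K(I)
\end{equation}
for all bounded $I$, for any choice of $\widetilde A_n$. Fix an $I_0$ with $D_K(I_0)>0$, and choose $\widetilde A_n$ so that $\int_{I_0}\widetilde H_n$ is
a multiple of $\one$. If $I\supseteq I_0$, then $\int_I\widetilde H_n$ is bounded below and has bounded determinant, so it is bounded.
By Helly's theorem, we may assume that $\int_0^y\widetilde H_n\to\widetilde X(y)$ for all $y\in\R$. Put $X(y)=\int_0^yK$. Then \eqref{4.2} says that
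\[
\det\bigl(\widetilde X(y)-\widetilde X(y')\bigr)=\det\bigl(X(y)-X(y')\bigr)\qquad(y,y'\in\R) .
\]

The determinant is a quadratic form of signature $(1,2)$ on the real symmetric matrices. Since $X(0)=\widetilde X(0)=0$, polarization shows that
the two curves have the same scalar products with respect to this form. The span of each curve contains a positive definite matrix, whose orthogonal complement
is negative definite, so the form is non-degenerate on both spans. It follows that $X(y)\mapsto\widetilde X(y)$ extends to a
linear isometry between the spans, and then, by Witt's theorem, to a Lorentz transformation of the whole space.
This transformation takes $\Omega_K(I_0)$ to a positive definite matrix, so it preserves the positive cone.
Such Lorentz transformations are of the form $X\mapsto B^*XB$, with $B$ real and $\det B=\pm1$.

Thus $\int_I\widetilde H_n\to\int_IB^*KB$ for all $I$, and the trace normed version of $B^*KB$ lies in $\omega(\widetilde H)$.
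By \eqref{gauge} and Theorem \ref{T1.1}, one of the sets $\pm\sigma(K)$ is contained in $\sigma_{ess}(\widetilde H)$.
Since $K\in\omega(H)$ was arbitrary, this proves one inclusion, and the other follows by symmetry.
\end{proof}

\section{The absolutely continuous spectrum and $\Delta_r$}
For a whole line system and $z\in\C^+$, let $F(z)$ and $G(z)$ be the values of $f_1(0)/f_2(0)$ for the solutions $f$ that are square integrable
near $+\infty$ and $-\infty$, respectively. So $F=m_+$ and $G=-m_-$. If the ratios are finite and we normalize by $f_2(0)=1$, then the respective solutions satisfy
\begin{equation}
\label{green}
\im F(z)=\im z\,\|f\|^2_{(0,\infty)},\qquad -\im G(z)=\im z\,\|f\|^2_{(-\infty,0)} .
\end{equation}
A trace normed half line system is determined by its $m$ function \cite[Theorem 5.1]{Rembook}, and convergence of such systems implies
locally uniform convergence of their $m$ functions, as maps to the Riemann sphere \cite[Section 5.2]{Rembook}.
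For $w\in\C^+$, the constant coefficient function
\[
C_w=\frac{1}{1+|w|^2}\begin{pmatrix}1&-\re w\\-\re w&|w|^2\end{pmatrix}
\]
has $F\equiv w$, $G\equiv\overline w$. Finally, if $m$ denotes the $m$ function of $H$, then $\Sigma_{ac}=\{t:m(t+i0)\in\C^+\}$, up to a null set.

\begin{proof}[Proof of Theorem \ref{T1.4}]
Let $H_n=H_{x_n,A_n}\to K$, $x_n\to\infty$; we allow a trivial $K$ in this proof. Fix $w\in\C^+$, and extend $H$ by $C_w$ to the negative half line.
This makes the $H_n$ whole line systems and does not change their limit. Let $T(x;z)$ be the matrix solution of \eqref{can} with $T(0;z)=\one$, and let
$B_n(z)=A_n^{-1}T(x_n;z)$ act as a linear fractional transformation. Then the functions belonging to $H_n$ are
\[
F_n(z)=B_n(z)m(z),\qquad G_n(z)=B_n(z)\overline w .
\]
They converge to the functions $F,G$ of $K$, which do not depend on $w$. Put $\psi(\zeta)=(\zeta-i)/(\zeta+i)$ and
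\[
\phi_n=\psi(F_n)-\psi\bigl(\overline{G_n}\bigr),\qquad\phi=\psi(F)-\psi\bigl(\overline G\bigr) .
\]
These functions are harmonic on $\C^+$ and bounded by $2$, and $\phi_n\to\phi$ pointwise. Since the Poisson kernels span a dense subspace of $L^1(\R)$,
their boundary values converge weak $*$ in $L^{\infty}(\R)$.

For real $t$, we have $B_n(t)\in\SL$. So for $t\in\Sigma_{ac}$, the points $F_n(t)$, $\overline{G_n(t)}$ are the images of $m(t)$, $w$ under the same automorphism of $\C^+$.
This preserves the pseudohyperbolic distance, and the Euclidean distance in the unit disk is at most twice the pseudohyperbolic one. Hence
\[
|\phi_n(t)|\le2\left|\frac{m(t)-w}{m(t)-\overline w}\right|\qquad\textrm{for almost every }t\in\Sigma_{ac} .
\]
The weak $*$ limit $\phi$ obeys the same bound. By letting $w$ run through a countable dense set, we conclude that $\phi=0$ almost everywhere on $\Sigma_{ac}$.
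This says that $F=\overline G$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.5}]
Write $\Omega_-=\Omega(x_-,x)$ and $\Omega_+=\Omega(x,x_+)$. We can choose $A\in\SL$ so that $A^*(\Omega_-+\Omega_+)A$ is a multiple of $\one$, and a further rotation
makes both summands diagonal. Since they have determinant $r^2$, we can thus arrange that
\begin{equation}
\label{5.1}
A^*\Omega_+A=r\diag(\lambda^{-1},\lambda),\qquad A^*\Omega_-A=r\diag(\lambda,\lambda^{-1}) ,
\end{equation}
with $\lambda\ge1$. Then $\Delta_r(x)=(\lambda+\lambda^{-1})^2$. For $H_{x,A}$, the two intervals become $(-\ell,0)$ and $(0,\ell)$, with $\ell=r\sqrt{\Delta_r(x)}$.

(a) If $\sigma_{ess}(H)\neq\emptyset$, then there is a $K=\lim H_{x_n,A_n}$ that is two-sided at $0$. Take $L$ so large that $D_K(-L,0)$ and $D_K(0,L)$ exceed $r^2$.
Then $\limsup\Delta_r(x_n)\le r^{-2}D_K(-L,L)<\infty$.

Conversely, suppose that $\Delta_r(x_n)$ is bounded for some $x_n\to\infty$. With the normalization \eqref{5.1}, we obtain a $K\in\omega(H)$ and intervals $I_-=(-\ell,0)$, $I_+=(0,\ell)$ with
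$D_K(I_{\pm})=r^2$. The matrix function
\[
\Phi(y)=J\int_{-\infty}^yK\left(\chi_{I_-}\Omega_K(I_-)^{-1}-\chi_{I_+}\Omega_K(I_+)^{-1}\right)ds
\]
has compact support, and its columns lie in the domain of $\mathcal S_K$. Since $\Phi(0)=J$, it is invertible near $0$, so the columns are not both zero in $L^2_K$.
The operator part of $\mathcal S_K$ thus acts in a non-zero space. Hence $\sigma(K)\neq\emptyset$, and $\sigma_{ess}(H)\neq\emptyset$ by Theorem \ref{T1.1}.

(b) Choose $x_n\to\infty$ with $\Delta_r(x_n)\to\Delta:=\limsup\Delta_r(x)\in[4,\infty]$, and take $A_n$, $\lambda_n$ as in \eqref{5.1}. We may assume that $H_{x_n,A_n}\to K$, and we use the notation of
the previous proof, with $z=i/r$. Lemma \ref{L2.1} shows that $|f(0)|_I^2\le6\|f\|_I^2$ for every solution $f$ at $z$, on both intervals from \eqref{5.1}.
In view of \eqref{green}, this gives
\begin{equation}
\label{5.2}
\lambda_n^{-1}|F_n|^2+\lambda_n\le6\im F_n,\qquad\lambda_n|G_n|^2+\lambda_n^{-1}\le6\im\overline{G_n} .
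\end{equation}
(Estimates of this type are due to Reiffenstein \cite{Rei}.) So both $F_n$ and $-1/\overline{G_n}$ have imaginary part at least $\lambda_n/6$.
Since $\psi(-1/\zeta)=-\psi(\zeta)$ and $|1-\psi(\zeta)|\le2/(1+\im\zeta)$, it follows that
\[
|2-\phi_n(i/r)|\le\frac{24}{6+\lambda_n}\le\frac{24}{\sqrt{\Delta_r(x_n)}} .
\]
Thus $|\phi(i/r)|\ge2-24/\sqrt\Delta$. The left-hand side of the inequality in (b) is the harmonic measure $\mu$ of $\Sigma_{ac}$ at $i/r$.
Since $|\phi|\le2$ and $\phi=0$ on $\Sigma_{ac}$, we also have $|\phi(i/r)|\le2(1-\mu)$. Hence $\mu\le12/\sqrt\Delta$.

(c) We continue with the same sequence. By (b), $\Delta<\infty$, so $\lambda_n$ has a finite limit $\lambda$. Now $\phi\equiv0$, so $\psi(F)=\psi(\overline G)$ is both holomorphic and antiholomorphic.
Thus $F=\overline G$ is a constant $w_0$, and $w_0\in\C^+$ by \eqref{5.2}. The uniqueness theorem, applied on both half lines, shows that $K\equiv C_{w_0}$.
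The limits of the two matrices in \eqref{5.1} are integrals of $K$ over intervals of the same length, so they are equal. Hence $\lambda=1$ and $\Delta=4$.

(d) Fix $n\ge2$ and put $r=1/n$. Starting from a large $x$, lay off $n^2$ consecutive intervals with $D=r^2$ in each direction. All of them move to infinity with $x$.
Choose $A$ so that $A^*\Omega A=r\one$ for the first interval on the right. If $X,Y$ are the matrices $A^*\Omega A$ of two neighboring intervals, then, by \eqref{5.1},
$X^{-1/2}YX^{-1/2}$ has eigenvalues $\lambda^{\pm2}$, and $\lambda\to1$ by assumption. So all $2n^2$ matrices converge to $r\one$ as $x\to\infty$.
Take $x_n\ge n$ so large that the norms of the errors add up to at most $1/n$. For the corresponding $H_n=H_{x_n,A_n}$, the intervals have lengths at most $4/n$ and cover $(-n,n)$, and
\[
\int_0^yH_n=\frac y2\,\one+O(1/n)\qquad(|y|\le n) .
\]
Thus $\frac12\one\in\omega(H)$. This system has spectrum $\R$, and Theorem \ref{T1.1} finishes the proof.
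\end{proof}

\section{Examples}
We first return to the setting of \cite{RS}. It is shown there that $M(H)=1/(2\sqrt\alpha)$ if $H$ is diagonal and the limit in \eqref{alpha} exists.
We can now find the whole essential spectrum, and the effect of the off-diagonal entry on it.
\begin{Theorem}
\label{T6.1}
Suppose that the limits
\[
\alpha=\lim_{x\to\infty}x\int_x^{\infty}h_{11}(s)\,ds\in(0,\infty),\qquad\beta=\lim_{x\to\infty}\frac1x\int_0^xs\,h_{12}(s)\,ds\in\R
\]
exist. Then $\beta^2\le\alpha$ and
\[
\sigma_{ess}(H)=\left\{t\in\R:\alpha t^2\ge\left(\beta t+\tfrac12\right)^2\right\} .
\]
In particular, $M(H)=1/(2\sqrt\alpha+2|\beta|)$.
\end{Theorem}
\begin{proof}
Let $A(x)=\diag(x^{1/2},x^{-1/2})$. For $0<s_1<s_2$, the hypotheses give
\[
A(x)^*\,\Omega(xs_1,xs_2)\,A(x)\to\int_{s_1}^{s_2}\begin{pmatrix}\alpha/s^2&\beta/s\\\beta/s&1\end{pmatrix}ds ;
\]
for the off-diagonal entry, integrate by parts. The limit is non-negative, so $\beta^2\le\alpha$. In the variable $\tau=\log s\in\R$, its coefficient function is
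\[
K(\tau)=E(\tau)K_0E(\tau),\quad K_0=\begin{pmatrix}\alpha&\beta\\\beta&1\end{pmatrix},\quad E(\tau)=\diag(e^{-\tau/2},e^{\tau/2}) .
\]
This system is non-trivial, and its trace is not integrable at either end. So $A(x)$ is a frame, and $K$, trace normed, is the only limit point.

The substitution $y=Eu$ turns $Ju'=-tKu$ into
\begin{equation}
\label{6.1}
y'=\begin{pmatrix}-\frac12-\beta t&-t\\\alpha t&\frac12+\beta t\end{pmatrix}y .
\end{equation}
Moreover, $D_K(I)$ depends only on $|I|$; say $D_K(I)=1$ for $|I|=\ell$. The squared norm of $u$ on $(\tau,\tau+\ell)$ is a quadratic form in $y(\tau)$ that does not depend on $\tau$,
and it is positive definite by Lemma \ref{L2.1}. So $u$ is bounded in our sense exactly when $\sup|y|<\infty$. A non-zero solution of this kind exists if and only if the traceless matrix in \eqref{6.1}
has non-negative determinant. Now use Theorem \ref{T1.2}.
\end{proof}

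In our second example, the limit systems are of a different type than the operator we start with. Consider the Jacobi matrix
\[
(\mathcal Jy)_n=a_ny_{n+1}+a_{n-1}y_{n-1}+b_ny_n\qquad(n\ge0,\ y_{-1}=0) ,
\]
and assume only that
\begin{equation}
\label{6.2}
0<a_n\to\infty,\qquad\sup_n\left(|a_{n+1}-a_n|+|b_n|\right)<\infty .
\end{equation}
Then $a_n=O(n)$, so $\mathcal J$ is essentially self-adjoint by Carleman's test. Put $h_m=1/a_{2m}$ and $s_m=\sum_{j<m}h_j$, so that $h_m\to0$ and $s_m\to\infty$. Define a bounded potential by
\[
W(x)=W_m=\begin{pmatrix}b_{2m+2}&c_m\\c_m&b_{2m+1}\end{pmatrix}\quad(s_m\le x<s_{m+1}),
\]
with $c_m=\frac12(a_{2m}+a_{2m+2})-a_{2m+1}$.
\begin{Theorem}
\label{T6.2}
If \eqref{6.2} holds, then $\mathcal J$ has the same essential spectrum as the Dirac operator $-J\,d/dx+W(x)$ on $L^2((0,\infty);\C^2)$.
\end{Theorem}
If $W(x)$ has a limit $W_{\infty}$, this set is $\{t:\det(t-W_{\infty})\ge0\}$, and we find the single gap that is familiar from periodic perturbations of
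regularly growing coefficients \cite{DJMP}. Theorem \ref{T6.2} needs no convergence or regularity of this kind.
\begin{proof}
Let $v_n\in\R^2$ satisfy $a_nv_{n+1}+a_{n-1}v_{n-1}+b_nv_n=0$ for $n\ge1$, with Wronskian $a_n\det(v_n,v_{n+1})=1$.
The canonical system of $\mathcal J$ consists of consecutive singular intervals, with $\int H=v_nv_n^*$ on the $n$th one; the unitary equivalence, for a suitable boundary condition,
is given by $y_n=v_n^*u$ \cite{Kac,Rembook}. We choose the variable so that the intervals numbered $2m$ and $2m+1$ make up $(s_m,s_{m+1})$.

Let $Z_m\in\SL$ be the matrix with the rows
\[
p_m=(-1)^m\sqrt{a_{2m}}\,v_{2m}^*,\qquad q_m=(-1)^m\sqrt{a_{2m}}\,v_{2m+1}^* .
\]
Then $\Omega(s_m,s_{m+1})=h_mZ_m^*Z_m$. With $\rho_m=\sqrt{a_{2m}a_{2m+2}}/a_{2m+1}$, the recursion reads
\[
p_{m+1}=\rho_m(p_m+h_mb_{2m+1}q_m),\qquad q_{m+1}=\rho_m^{-1}q_m-h_{m+1}b_{2m+2}\,p_{m+1} .
\]
By \eqref{6.2}, $\rho_m=1+h_mc_m+O(h_m^2)$ and $h_{m+1}=h_m+O(h_m^2)$. Therefore
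\[
Z_{m+1}=\left(e^{-h_mJW_m}+O(h_m^2)\right)Z_m .
\]
The canonical system of the Dirac operator is $\widetilde H=Y^*Y$, where $Y'=-JWY$ and $Y(0)=\one$; here the equivalence is $y=Yu$. Note that $Y(s_{m+1})=e^{-h_mJW_m}Y(s_m)$.

Put $Z(x)=Z_m$ on $[s_m,s_{m+1})$. On a window of fixed length that moves to infinity, $\sum h_m$ stays bounded and $\sum h_m^2\to0$. Comparing the two products factor by factor, we obtain
\[
Z(x+s)Z(x)^{-1}-Y(x+s)Y(x)^{-1}\to0\qquad(x\to\infty) ,
\]
locally uniformly in $s$, and both terms are locally bounded. So with $A(x)=Z(x)^{-1}$ and $\widetilde A(x)=Y(x)^{-1}$, we have
\[
\int_I\left(A(x)^*H(x+s)A(x)-\widetilde A(x)^*\widetilde H(x+s)\widetilde A(x)\right)ds\to0
\]
for every bounded $I$; the incomplete steps at the ends of $I$ contribute $O(h_m)$.
Since $W$ is bounded, every sequence $x_n\to\infty$ has a subsequence on which $Y(x_n+s)Y(x_n)^{-1}$ converges locally uniformly, to $Y_{\infty}(s)$, say.
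The system $Y_{\infty}^*Y_{\infty}$ has determinant $1$, so it is non-trivial and its trace is at least $2$.
Thus $A$ and $\widetilde A$ are frames for $H$ and $\widetilde H$, with the same limit points. Theorem \ref{T1.2} gives the claim.
\end{proof}

Finally, the size of the system matters in Theorem \ref{T1.1}. Consider the $4\times4$ system with $J\oplus J$ in place of $J$ and
\[
H(x)=\diag(e^{-x},e^x)\oplus\frac{\one}{1+x} .
\]
Its second summand is a reparametrized free system, so $\sigma_{ess}(H)=\R$. The eigenvalues of $(J\oplus J)\Omega(I)$ are $\pm2i\sinh(|I|/2)$ and $\pm i\int_I(1+x)^{-1}dx$,
and they do not change when $\Omega(I)$ is replaced by $A^*\Omega(I)A$ with a symplectic $A$. If $I_n$ moves to infinity and $A_n^*\Omega(I_n)A_n$ stays bounded, then $|I_n|$ is bounded,
and so $\det\Omega(I_n)\to0$. Thus every limit $K$ has $D_K\equiv0$, and the analog of $\omega(H)$ is empty.
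The two summands live on different scales. For a $2\times2$ system this cannot happen, because $D(I)$ is the only invariant of a positive definite $\Omega(I)$.

\end{document}
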